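\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defo}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of the Castellana--Flores\\ nullification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification:} Primary 55P60; Secondary 55R35.}}

\begin{abstract}
Let $p$ be a prime, and let $X$ be a connected space with finite fundamental group whose universal cover has mod $p$ acyclic $B\Z/p$-nullification. Castellana and Flores described $P_{B\Z/p}(X)$ by a fibration whose fibre is the $\Z[1/p]$-localization of a covering of $X$. We give a short proof of their theorem, by identifying the universal cover of $P_{B\Z/p}(X)$ directly. The main step is an induction on the order of a finite group, based on averaging over cosets. The argument also applies whenever the $p$-torsion of $\pi_1(X)$ generates a locally finite group.
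\end{abstract}

\section{Introduction}

Given a connected space $A$, the nullification $P_A$ of Bousfield \cite{B94} and Dror Farjoun \cite{DF} removes from a space everything that maps out of $A$ can detect. For $A=B\Z/p$ its effect varies widely. Finite complexes are left unchanged, by Miller's theorem \cite{Miller}. On the other hand, simply connected Postnikov pieces and infinite loop spaces become mod $p$ acyclic, by work of Neisendorfer \cite{Neis} and McGibbon \cite{McG}.

Classifying spaces behave in the second way. Dwyer \cite{Dw96} identified $P_{B\Z/p}(BG)$ with the $\Z[1/p]$-localization of $BG$ for a compact Lie group $G$ such that $\pi_0(G)$ is a $p$-group, and Flores \cite{Fl07} computed it for every finite group. Castellana and Flores \cite{CF} then found a general statement behind these computations. Write $T_p(\pi)$ for the subgroup of a group $\pi$ generated by its elements of $p$-power order.

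\medskip
\noindent{\bf Theorem~\ref{main}} (Castellana--Flores){\bf .}
{\it Suppose that $X$ is connected, that $\pi=\pi_1(X)$ is finite, and that $(P_{B\Z/p}(X\langle 1\rangle))^\wedge_p\simeq *$. Let $X_p$ be the covering of $X$ with fundamental group $T_p(\pi)$. Then there is a fibration
$$L_{\Z[1/p]}(X_p)\to P_{B\Z/p}(X)\to B(\pi/T_p(\pi)).$$}

This is the form given in the introduction of \cite{CF}. In Section 4 of the arXiv version the hypothesis is printed without the $p$-completion, and that statement is a special case of this one.

The proof in \cite{CF} first treats spaces whose fundamental group is generated by $p$-torsion elements that lift to the space. For these it checks the universal property of the nullification against all null targets, using the fracture lemmas. The general case is reduced to this one by fibrewise nullification and by the preservation of fibrations with null base. The passage from $X\langle 1\rangle$ to $X$ relies on Zabrodsky's lemma and on the theorem, quoted from \cite{Fl07}, that $P_{B\Z/p}(BG^\wedge_p)\simeq *$ for every finite group $G$.

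The proof below needs none of these reductions or results. We start from the universal cover $W$ of $P_{B\Z/p}(X)$. It is obtained by attaching cones to some covering $X\langle 1\rangle/N$ of $X$, where $N$ is not yet known. We test this covering against the single target $W^\wedge_p$, and find that $W$ is mod $p$ acyclic. This identifies $W$ as a localization, and it also forces $N=T_p(\pi)$. The test is Proposition~\ref{quotient}, which is proved from scratch. Apart from elementary homotopy theory, we use only the construction of the nullification and the classical facts listed in Theorem~\ref{classical}. In particular, the computation for finite groups becomes a corollary. A few more lines remove the finiteness assumption in many cases.

\medskip
\noindent{\bf Theorem~\ref{locfin}.}
{\it Theorem~\ref{main} remains true if, instead of $\pi$ being finite, $T_p(\pi)$ is locally finite.}
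\medskip

The individual techniques have precedents. Induction over a contractible complex with smaller isotropy groups goes back to an argument of Hopkins in \cite[\S 9]{Miller}. Its mod $p$ form, with an orbit space that is acyclic by transfer, underlies Dwyer's work \cite{Dw96,Dw97}. Proposition~\ref{quotient} is an elementary version of this method, and its conclusion was known: it is essentially \cite[Lemma 4.6(2)]{CF}. Lemma~\ref{cover} imitates a familiar property of Quillen's plus construction. An obstruction argument like that of Lemma~\ref{base} also occurs in \cite{CF}, and Corollary~\ref{completion} is a case of \cite[Theorem 1.5]{Miller}. What is new here is the route through $W$, which makes these few ingredients sufficient. We do not discuss the results of \cite{CF} on cellularization.

\medskip
{\bf Notation:} The prime $p$ is fixed. We write $A=B\Z/p$ and $P=P_{B\Z/p}$, and \emph{null} means $B\Z/p$-null. The universal cover of $X$ is $X\langle 1\rangle$, its Bousfield--Kan $p$-completion is $X^\wedge_p$, and its localization with respect to $H_*(-;R)$ is $L_R(X)$. Spaces are replaced by CW-complexes when necessary.

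\section{The nullification functor}

In this section we recall how $P$ is constructed, and we read off from the construction its effect on coverings.

\begin{defo}
A connected space $Z$ \emph{inverts} a map $U\to V$ if the induced map $\map(V,Z)\to\map(U,Z)$ is a weak equivalence. A space $U$ is \emph{$Z$-trivial} if $Z$ inverts $U\to *$. We call $Z$ \emph{null} if $A$ is $Z$-trivial, and \emph{$HR$-local} if it inverts all $R$-homology equivalences.
\end{defo}

The maps inverted by $Z$ have the two-out-of-three property and are closed under homotopy colimits. The space $Z$ is null if and only if the pointed homotopy sets $[\Sigma^nA,Z]_*$ are trivial for all $n\geq 0$. In particular, for a discrete group $\Gamma$, the space $B\Gamma$ is null if and only if $\Gamma$ has no element of order $p$.

Call an inclusion $U\subset V$ of connected CW-complexes a \emph{conical extension} if $V$ is obtained from $U$ by attaching cones on the spaces $\Sigma^nA$, $n\geq 0$, along cellular maps, in a possibly transfinite sequence of steps. The nullification $X\to PX$ is constructed as a conical extension with $PX$ null \cite[\S 2]{B94}.

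Each $\Sigma^nA$ is connected, $\Z[1/p]$-acyclic, and $Z$-trivial for every null space $Z$. Hence a conical extension is surjective on fundamental groups, is a $\Z[1/p]$-homology equivalence, and is inverted by every null space.

\begin{lemma}\label{cover}
Let $X$ be connected, let $N$ be the kernel of $\pi_1(X)\to\pi_1(PX)$, and let $W$ be the universal cover of $PX$. Then $W$ is null, and it is a conical extension of $X\langle 1\rangle/N$.
\end{lemma}

\begin{proof}
The map $[\Sigma^nA,W]_*\to[\Sigma^nA,PX]_*$ is injective by the covering homotopy property, so $W$ is null. As $\pi_1(X)\to\pi_1(PX)$ is onto, the preimage of $X$ in $W$ is the connected covering $X\langle 1\rangle/N$. A cone is contractible, so the covering $W\to PX$ becomes trivial when pulled back to any of the attached cones. Thus $W$ is built from the preimage of $X$ by attaching one copy of each cone for each sheet.
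\end{proof}

\section{$B\Z/p$-nullity and $p$-completion}

We now collect what we need about completion and localization. Recall that a connected space is \emph{simple} if its fundamental group acts trivially on all its homotopy groups.

\begin{teo}[{\cite[Chapters V--VII]{BK}, \cite[\S\S 4--5]{B75}}]\label{classical}
\leavevmode
\begin{enumerate}
\item If $Y$ is simply connected, then $Y^\wedge_p$ is simply connected and $H\F_p$-local, and $Y\to Y^\wedge_p$ is a mod $p$ homology equivalence.
\item If $F$ is simple and mod $p$ acyclic, then its homotopy groups are $\Z[1/p]$-modules, and $F$ is $H\Z[1/p]$-local.
\end{enumerate}
\end{teo}

The next lemma will be applied twice, once to a completion map and once to a universal covering.

\begin{lemma}\label{base}
Let $F\to Y\to B$ be a fibration of connected spaces, with $F$ simple and mod $p$ acyclic. If $Y$ is null, then $B$ is null.
\end{lemma}

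\begin{proof}
The obstructions to lifting a pointed map $\Sigma^nA\to B$ to a pointed map into $Y$ lie in the groups $H^{i+1}(\Sigma^nA;\pi_i(F))$, $i\geq 1$, where the coefficients may be twisted if $n=0$. These groups vanish, because $\pi_i(F)$ is a $\Z[1/p]$-module and the cohomology of the group $\Z/p$ in positive degrees is annihilated by $p$. So a lift exists. It is nullhomotopic, and hence so is the given map.
\end{proof}

\begin{cor}\label{completion}
If $W$ is simply connected and null, then $W^\wedge_p$ is null.
\end{cor}

\begin{proof}
Let $F$ be the homotopy fibre of $W\to W^\wedge_p$. The base is simply connected and the map is a mod $p$ homology equivalence, so $F$ is connected and, by the Serre spectral sequence, mod $p$ acyclic. It is simple because the action of $\pi_1(F)$ on $\pi_*(F)$ factors through $\pi_1(W)=1$. Apply Lemma~\ref{base}.
\end{proof}

\section{$B\Z/p$-nullification of spaces with finite fundamental group}

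We can now state the main result and prove it.

\begin{teo}\label{main}
Suppose that $X$ is connected, that $\pi=\pi_1(X)$ is finite, and that $(P_{B\Z/p}(X\langle 1\rangle))^\wedge_p\simeq *$. Let $X_p$ be the covering of $X$ with fundamental group $T_p(\pi)$. Then there is a fibration
$$L_{\Z[1/p]}(X_p)\to P_{B\Z/p}(X)\to B(\pi/T_p(\pi)),$$
in which the fibre is the universal cover of $P_{B\Z/p}(X)$.
\end{teo}

The following proposition carries the hypothesis from $X\langle 1\rangle$ down to the other coverings of $X$.

\begin{prop}\label{quotient}
Let $Z$ be a connected space which is null and $H\F_p$-local, and let $G$ be a finite group acting on a CW-complex $U$ and freely permuting its cells. If $U$ is $Z$-trivial, then so is $U/G$.
\end{prop}

\begin{proof}
We use induction on $|G|$, the trivial group being clear. Choose a proper subgroup $H<G$ as follows: a normal subgroup of index $p$ if $G$ is a $p$-group, and a Sylow $p$-subgroup otherwise.

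Let $E$ be the $\Delta$-complex whose $n$-simplices are all the tuples $(x_0,\dots,x_n)$ of elements of $G/H$, with repetitions allowed and with faces given by deleting entries. It is contractible: fix $x\in G/H$, and slide each point of $(x_0,\dots,x_n)$ linearly to the first vertex of $(x,x_0,\dots,x_n)$. The group $G$ acts on $E$ by translation. The stabilizer $G_\sigma$ of a simplex $\sigma$ fixes $\sigma$ pointwise and lies in a conjugate of $H$. So $U/G_\sigma$ is $Z$-trivial by induction. Consider the projections
$$U/G\longleftarrow (E\times U)/G\stackrel{r}{\longrightarrow}E/G.$$
The left one is a bundle with fibre $E$, hence a homotopy equivalence. It remains to show that $Z$ inverts $r$ and that $E/G$ is $Z$-trivial.

The complex $E/G$ is built by attaching a simplex $\Delta^n$ along $\partial\Delta^n$ for each orbit of $n$-simplices $\sigma$. Correspondingly, $(E\times U)/G$ is built by attaching $\Delta^n\times U/G_\sigma$ along $\partial\Delta^n\times U/G_\sigma$. On these pieces $r$ is the projection to $\Delta^n$ or $\partial\Delta^n$, and $Z$ inverts these projections by the exponential law. By induction over the skeleta and passage to the union, $Z$ inverts $r$.

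If $G$ is a $p$-group, then $G/H\cong\Z/p$ acts freely on $E$. So $E/G\simeq A$, which is $Z$-trivial because $Z$ is null. Otherwise $m=|G/H|$ is prime to $p$, and
$$s(x_0,\dots,x_n)=\frac1m\sum_{x\in G/H}(x,x_0,\dots,x_n)\qquad(n\geq-1)$$
defines a $G$-equivariant operator on the augmented chain complex of $E$ over $\F_p$, with $\partial s+s\partial=\mathrm{id}$. It descends to the coinvariants, which form the augmented chain complex of $E/G$. So $E/G$ is mod $p$ acyclic, and it is $Z$-trivial because $Z$ is $H\F_p$-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $T=T_p(\pi)$, and let $N$ and $W$ be as in Lemma~\ref{cover}. The universal covering of $PX$ gives a fibration
\begin{equation}\label{fib}
W\to PX\to B(\pi/N).
\end{equation}
The group $\pi/T$ has no element of order $p$, so $B(\pi/T)$ is null. Hence $X\to B(\pi/T)$ extends over $PX$, and $N\subseteq T$.

Let $Z=W^\wedge_p$. It is $H\F_p$-local, and it is null by Lemma~\ref{cover} and Corollary~\ref{completion}. The space $P(X\langle 1\rangle)$ is simply connected and has contractible $p$-completion. So it is mod $p$ acyclic, and therefore $Z$-trivial. Since $Z$ inverts conical extensions, $X\langle 1\rangle$ is $Z$-trivial. By Proposition~\ref{quotient} so is $X\langle 1\rangle/N$, and by Lemma~\ref{cover} so is $W$. Thus the completion map $W\to Z$ is nullhomotopic. As this map is a mod $p$ homology equivalence, $W$ is mod $p$ acyclic.

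Lemma~\ref{base} now applies to \eqref{fib}, and shows that $B(\pi/N)$ is null. So $\pi/N$ has no element of order $p$, and $N$ contains every element of $p$-power order. Hence $N=T$ and $X\langle 1\rangle/N=X_p$.

Finally, the conical extension $X_p\subset W$ is a $\Z[1/p]$-homology equivalence, and $W$ is $H\Z[1/p]$-local by Theorem~\ref{classical}(2). Therefore $W\simeq L_{\Z[1/p]}(X_p)$, and \eqref{fib} is the required fibration.
\end{proof}

The same proof gives more. Recall that a group is locally finite if its finitely generated subgroups are finite.

\begin{teo}\label{locfin}
Theorem~\ref{main} remains true if, instead of $\pi$ being finite, $T_p(\pi)$ is locally finite.
\end{teo}

\begin{proof}
Finiteness was used twice. First, we needed that $\pi/T$ has no element of order $p$. If $g^p\in T$, then $g$ has finite order, say $p^ak$ with $k$ prime to $p$. Then $g^k\in T$, and so $g\in T$.

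Second, we needed that $X\langle 1\rangle/N$ is $Z$-trivial. The group $N\subseteq T$ is locally finite. Let $EG$ denote the $\Delta$-complex of tuples of elements of a group $G$. Then $X\langle 1\rangle/N\simeq(EN\times X\langle 1\rangle)/N$ is the directed union of the subcomplexes $(EG\times X\langle 1\rangle)/G\simeq X\langle 1\rangle/G$, where $G$ runs over the finite subgroups of $N$. These are $Z$-trivial by Proposition~\ref{quotient}. The union is their homotopy colimit over a poset with contractible nerve, so it is $Z$-trivial too.
\end{proof}

\subsection{Examples}

For aspherical spaces the hypothesis on the universal cover is automatic. The finite case of the following statement is \cite[Theorem 3.5]{Fl07}.

\begin{cor}
Let $G$ be a discrete group such that $T_p(G)$ is locally finite, for instance a finite or a nilpotent group. Then there is a fibration
$$L_{\Z[1/p]}(BT_p(G))\to P_{B\Z/p}(BG)\to B(G/T_p(G)).$$
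\end{cor}

\begin{remark}
The hypothesis on the universal cover is verified in \cite[Section 4]{CF} for classifying spaces of compact Lie groups, finite loop spaces, $p$-local compact groups and Kac--Moody groups. We have nothing to add to those verifications.
\end{remark}

McGibbon \cite[Theorem 2]{McG} proved that $(PY)^\wedge_p\simeq *$ for every connected infinite loop space $Y$ with torsion fundamental group. Applying this to the universal cover, we can drop the finiteness assumption from the corresponding result of \cite{CF}.

\begin{cor}
The fibration of Theorem~\ref{main} exists for every connected infinite loop space $X$.
\end{cor}

\begin{proof}
The group $\pi_1(X)$ is abelian, so its $p$-torsion subgroup is locally finite, and Theorem~\ref{locfin} applies.
\end{proof}

We close with an example, of the kind studied in \cite{Fl05}, which shows that some restriction on the fundamental group is necessary.

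\begin{ejem}
Let $p=2$ and $\pi=\Z^2\rtimes\{\pm1\}$. This group is generated by involutions, so $T_2(\pi)=\pi$. It acts on the plane, with quotient a sphere with four cone points of order $2$. Hence $B\pi$ is obtained from a sphere with four holes by gluing a mapping cylinder of the essential map $S^1\to B\Z/2$ to each boundary circle. Coning off the four copies of $B\Z/2$ gives $S^2$ up to homotopy, and $S^2$ is null by Miller's theorem \cite{Miller}. So $P_{B\Z/2}(B\pi)\simeq S^2$, which is not $H\Z[1/2]$-local, although the universal cover of $B\pi$ is contractible.
\end{ejem}

\end{document}
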